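\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol\mu}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Solvable division fields and modularity]{Solvable division fields and modularity of semistable abelian varieties over $\Q$}
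\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the semistable abelian varieties over $\Q$, of any dimension, that have one bad prime and a small division field.

Let $A$ be semistable with good reduction outside $p$ and let $\ell \ne p$ be prime. If $\Gal(\Q(A[\ell])/\Q(\Mu_\ell))$ is nilpotent, we prove that $A$ is isogenous to a product of Eisenstein factors of $J_0(p)$. No endomorphisms are assumed to exist. In particular, a prosaic abelian variety with one bad prime and $\End A = \Z$ is an elliptic curve.

For $\ell \ge 5$, it suffices that this Galois group be solvable, or merely $\ell$-solvable. The corresponding statement is false for $\ell = 2$ and $3$. The proof includes the determination of the simple finite flat group schemes over $\Z$ of $\ell$-power order whose field of points is $\ell$-solvable.

Similar results hold for two bad primes subject to explicit congruences, and for prosaic abelian varieties with good reduction everywhere over quadratic fields of odd prime discriminant.
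\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $A_{/\Q}$ be a semistable abelian variety, $N$ the product of its bad primes and $\ell$ a prime not dividing $N$. Since Fontaine \cite{Fo} showed that $N > 1$, the field $\Q(A[\ell])$ has been used to classify $A$ for various small $N$. For example, in \cite{BK1,Sc1,Sc2} either $A$ does not exist or it is isogenous to a product of factors of $J_0(N)$. These arguments depend on discriminant bounds, so they reach only finitely many $N$.

One may instead let $N = p$ be any prime and require that $H = \Gal(\Q(A[\ell])/\Q(\Mu_\ell))$ be an $\ell$-group or, more generally, nilpotent. The problem of describing such $A$ was taken up by Brumer and Kramer in \cite{BK2}. They proved that the reduction at $p$ is totally toroidal when $\ell = 2$ or $3$, and they characterized the powers of certain elliptic curves. In \cite{BK3}, they call $A$ {\em prosaic} when $\ell = 2$ and $H$ is a 2-group. Assuming that $\End A = \Z$, they show that $2\dim A + 2$ is at most the 2-part of the class number of $\Q(\sqrt{-p})$. Certain factors of $J_0(p)$ have $H$ an $\ell$-group. To our knowledge, it was not known whether there are other examples, for instance with $\End A = \Z$ and $\dim A > 1$.

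Corollary \ref{OnePrime} shows that there are no others, for all $p$ and $\ell$ and in every dimension. The modularity theorems of \cite{CE,KW,SW} begin with a two-dimensional representation. Our task is therefore to prove that the Tate module of $A$ breaks into two-dimensional pieces. We use the following terminology.

\begin{Def} \label{Eis}
An $\ell$-adic representation $V$ of $G_\Q$ is {\em Eisenstein} if, for a stable lattice $T$, every composition factor of $T/\ell T$ is $\Z/\ell\Z$ or $\Mu_\ell$. A finite group is {\em $\ell$-solvable} if it has no non-abelian composition factor of order divisible by $\ell$. We say that $V$ is $\ell$-solvable if the image of $G_\Q$ on $T/\ell T$ is so.
\end{Def}

\begin{Def} \label{adm}
Let $N$ be square-free and prime to $\ell$. The pair $(N,\ell)$ is {\em admissible} if either
\begin{enumerate}[i)]
\item $N = p$ is prime, or \vspace{2 pt}
\item $N = pq$ with $p$ and $q$ prime, $\ell \ge 5$, $q \not\equiv \pm 1 \bmod{\ell}$ and, in case $p \equiv 1 \bmod{\ell}$, the prime $q$ is not an $\ell$-th power modulo $p$.
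\end{enumerate}
\end{Def}

Our main result is Theorem \ref{Main}: if $(N,\ell)$ is admissible, $A$ is simple and $V_\ell(A)$ has a non-zero Eisenstein subrepresentation, then $A$ is isogenous to a factor of $J_0(N)$. For $\ell \ge 5$, we show in \S\ref{Solv} that ``Eisenstein'' may be replaced by ``$\ell$-solvable''. Theorem \ref{Quad} treats abelian varieties with good reduction everywhere over quadratic fields. We do not treat three or more bad primes, or inadmissible pairs.

In \S\ref{Prelim}, we check that the image of Galois is generated by one inertia group at each ramified prime. In \S\ref{Ring}, we place this image inside $\GL_2(R)$ for a local ring $R$ which is not commutative {\em a priori}. Fontaine's ramification bound and Kummer theory show that $R$ needs only one generator, so that it is commutative after all.

Generation by inertia groups and the comparison of the filtrations at $\ell$ and $p$ are techniques from \cite{BK1,BK2}. The Kummer theory is that of \cite{Ma,Sc1}. In dimension two, our bound on the number of generators corresponds to the tangent space computation of Calegari and Emerton \cite{CE}, and conditions like those in Definition \ref{adm}(ii) occur in \cite{WW}.

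\section{A solvable image result} \label{Solv}

\subsection{Review}
Write $\chi$ for the $\ell$-adic cyclotomic character and $\omega$ for its reduction. A finite $\Z_\ell[G_\Q]$-module is {\em flat} if its restriction to a decomposition group at $\ell$ comes from a finite flat commutative group scheme over $\Z_\ell$. Direct sums, submodules and quotients of flat modules are flat \cite[\S2.1]{Ra}. We need three facts about a flat module $W$ killed by $\ell$.
\begin{enumerate}[F1.]
\item In Serre's upper numbering, the ramification groups at $\ell$ of index $u > \frac{1}{\ell-1}$ act trivially on $W$ \cite[Th\'eor\`eme A]{Fo}. Hence $\Q(W)$ does not contain $\Q(\Mu_\ell, a^{1/\ell})$ when $a$ is rational and $\ell \nmid \ord_\ell(a)$, since that field has a break at $\frac{\ell}{\ell-1}$. For odd $\ell$, it does not contain the subfield of degree $\ell$ in $\Q(\Mu_{\ell^2})$, whose break is $1$. \vspace{2 pt}
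\item Let $\psi$ be a fundamental character of sufficiently divisible level $n$. Each character of inertia at $\ell$ occurring in $W \otimes \ov{\F}_\ell$ is $\psi^a$, where $a = \sum_{i=0}^{n-1} a_i \ell^i$ and each $a_i$ is $0$ or $1$ \cite[Cor.~3.4.4]{Ra}. \vspace{2 pt}
\item If $\ell$ is $3$, $5$ or $7$ and $W$ is unramified outside $\ell$, then each composition factor of $W$ is $\Z/\ell\Z$ or $\Mu_\ell$ \cite[Th\'eor\`eme B]{Fo}.
\end{enumerate}

\begin{theo} \label{SolvThm}
Let $\ell \ge 5$ and let $W$ be a flat irreducible $\F_\ell[G_\Q]$-module. Assume that $(\sigma-1)^2 W = 0$ whenever $\sigma$ lies in an inertia group at a prime other than $\ell$. If the image $H$ of $G_\Q$ on $W$ is $\ell$-solvable, then $W$ is $\Z/\ell\Z$ or $\Mu_\ell$.
\end{theo}

Since $W$ is faithful and irreducible, $H$ has no non-trivial normal $\ell$-subgroup. By Hall and Higman \cite[Theorem B]{HH}, an element of order $\ell$ in an $\ell$-solvable linear group of this kind has minimal polynomial of degree at least $\ell-1 > 2$. Each $\sigma$ in the Theorem satisfies $\sigma^\ell = 1$ on $W$, so it acts trivially. Thus $W$ is unramified outside $\ell$ and F3 settles the cases $\ell = 5$ and $7$. The other primes are covered by Proposition \ref{OverZ}.

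\subsection{The case $\ell \ge 11$}
The next lemma is a form of the argument used by Frobenius to prove Jordan's theorem. We include the proof.

\begin{lem} \label{Frob}
Let $x$ and $y$ lie in a finite group of unitary matrices. If each of them has all its eigenvalues in an arc of length less than $1$, then $xy = yx$.
\end{lem}

\begin{proof}
Multiply by scalars of absolute value $1$ to obtain $x_0$ and $y_0$ within distance less than $\frac12$ of the identity in the operator norm. For $k \ge 0$, the commutator $y_{k+1} = x_0 y_k x_0^{-1} y_k^{-1}$ lies in the given finite group and
$$
\Vert y_{k+1} - 1 \Vert = \Vert x_0 y_k - y_k x_0 \Vert \le 2 \, \Vert x_0 - 1 \Vert \, \Vert y_k - 1 \Vert.
$$
Hence $\Vert y_k - 1 \Vert < \frac12$ for all $k$, and $y_k = 1$ for large $k$.

Suppose that $y_{k+1} = 1$ with $k \ge 1$. Then $x_0$ commutes with $z = y_k^{-1} x_0 = y_{k-1} x_0 y_{k-1}^{-1}$. If $z \ne x_0$, there is a common eigenvector $v$ on which their eigenvalues differ. Then $v$ and $y_{k-1}^{-1} v$ lie in distinct eigenspaces of $x_0$ and so are orthogonal. This contradicts $\Vert y_{k-1} - 1 \Vert < \frac12$. Thus $y_k = 1$, and by descent $y_1 = 1$.
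\end{proof}

\begin{prop} \label{OverZ}
Let $\ell \ge 11$ and let $W$ be a flat irreducible $\F_\ell[G_\Q]$-module, unramified outside $\ell$. If the image $H$ of $G_\Q$ is $\ell$-solvable, then $W$ is $\Z/\ell\Z$ or $\Mu_\ell$.
\end{prop}

\begin{proof}
The irreducible constituents of $W \otimes \ov{\F}_\ell$ are conjugate, so $H$ acts faithfully on any one of them, say $W_1$. By the Fong--Swan theorem \cite[Theorem 38]{Se}, $W_1$ is the reduction of a representation $\tilde{W}$ of $H$ in characteristic $0$.

Take a topological generator of a complement to wild inertia in an inertia group at $\ell$ and let $t$ be its image in $H$. The order of $t$ is prime to $\ell$, so its eigenvalues on $\tilde{W}$ are the Teichm\"uller lifts of those on $W_1$. By F2, they have the form $\zeta^a$, where $\zeta$ is a fixed root of unity of order $\ell^n-1$ and $0 \le a \le (\ell^n-1)/(\ell-1)$. Choose a complex embedding sending $\zeta$ to $\exp(2\pi i/(\ell^n-1))$. The eigenvalues of $t$ then lie in an arc of length $2\pi/(\ell-1) < 1$. By Lemma \ref{Frob}, the conjugates of $t$ commute on $\tilde{W}$, hence on $W_1$. They therefore generate an abelian normal subgroup $H_0$ of $H$.

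By Minkowski's theorem, $H$ is generated by the inertia groups over $\ell$, whose images in $H/H_0$ are $\ell$-groups. If $H \ne H_0$, a simple quotient of $H/H_0$ has order divisible by $\ell$ and so is cyclic of order $\ell$. It corresponds to the subfield of degree $\ell$ in $\Q(\Mu_{\ell^2})$, contrary to F1. Hence $H$ is abelian and $W_1$ is a character unramified outside $\ell$, that is, a power of $\omega$. By F2, it is $1$ or $\omega$.
\end{proof}

\begin{Rem}
Together with F3, the Proposition shows for every odd $\ell$ that $\Z/\ell\Z$ and $\Mu_\ell$ are the only simple finite flat commutative group schemes over $\Z$ of $\ell$-power order with $\ell$-solvable field of points.
\end{Rem}

\section{Preliminaries on Eisenstein representations} \label{Prelim}

Let $V$ be a continuous finite-dimensional representation of $G_\Q$ over $\Q_\ell$, with stable lattice $T$. Call $V$ {\em flat} if each $T/\ell^k T$ is flat. Then $T$ is the Tate module of an $\ell$-divisible group over $\Z_\ell$ by \cite[Prop.~2.3.1]{Ra}. If $V$ is also Eisenstein, the $\ell$-torsion of that group is filtered by group schemes of order $\ell$, each of which is \'etale or multiplicative \cite{TO}. The $\ell$-divisible group is therefore ordinary. Thus, given an inertia group at $\ell$, there is a subspace $V^0$ of $V$ such that
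\begin{equation} \label{ordinary}
\text{inertia acts by } \chi \text{ on } V^0 \text{ and trivially on } V/V^0.
\end{equation}

\begin{Not} \label{setup}
In this section and the next, $V$ is flat, Eisenstein and irreducible over $\Q_\ell$, with $0 \ne V^0 \ne V$. We also assume one of the following.
\begin{enumerate}[(A)]
\item The pair $(N,\ell)$ is admissible, $V$ is unramified outside $N\ell$ and $(\sigma-1)^2 V = 0$ for all $\sigma$ in the inertia groups at primes dividing $N$. \vspace{2 pt}
\item We have $\ell = 2$, $N = p$ is an odd prime, $V$ is unramified outside $2p$ and inertia at $p$ acts through a group of order at most $2$.
\end{enumerate}
Let $G$ be the image of $G_\Q$ in $\GL(T)$ and let $I$ be the image of the inertia group in \eqref{ordinary}. For a prime $r$ dividing $N$, the image of an inertia group at $r$ is pro-$\ell$, hence procyclic. Let $\sigma_r$ be a topological generator.
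\end{Not}

Choose stable lattices $T = T_0 \supset T_1 \supset \dots \supset T_n = \ell T$ with successive quotients of order $\ell$ and set $T_{j+n} = \ell T_j$. For $k \ge 1$, define
$$
P_k = \{ g \in G \, \vert \, (g-1)T_j \subseteq T_{j+k} \text{ for all } j \}.
$$
Then $P = P_1$ is a normal pro-$\ell$ subgroup of $G$. Since $V^0 \ne 0$, the module $\Mu_\ell$ occurs in $T/\ell T$, and so $G/P = \Gal(F/\Q)$ with $F = \Q(\Mu_\ell)$. The group $I$ maps onto $G/P$, while each $\sigma_r$ lies in $P$.

\begin{lem} \label{gen}
For any choice of the inertia groups, $G$ is topologically generated by $I$ and the elements $\sigma_r$ with $r$ dividing $N$.
\end{lem}

\begin{proof}
Let $G_0$ be the closed subgroup that they generate, so $G = G_0 P$. Suppose that $G_0 \cap P \ne P$ and let $\Phi$ be the Frattini subgroup of $P$. Then $(G_0 \cap P)\Phi$ is a proper subgroup of $P$, normalized by both $P$ and $G_0$. The quotient of $P$ by this subgroup is a non-zero $\F_\ell[G/P]$-module. It has a quotient $C$ of order $\ell$, on which $G$ acts by a power $\omega^i$.

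Let $F'/F$ be the extension with group $C$. It is Galois over $\Q$. Since $I \cap P$ and the $\sigma_r$ are trivial in $C$, it is unramified at every finite prime. This is impossible when $\ell = 2$, because then $F = \Q$.

Let $\ell$ be odd. Taking the largest $k$ for which $P_k$ maps onto $C$, we see that $C$ is a quotient of $P_k/P_{k+1}$. The map $g \mapsto g-1$ embeds the latter equivariantly in
$$
\bigoplus_{j=0}^{n-1} \Hom(T_j/T_{j+1}, \, T_{j+k}/T_{j+k+1}).
$$
Hence $\omega^i$ is $1$, $\omega$ or $\omega^{-1}$. But these three eigenspaces of the $\ell$-class group of $F$ vanish. For the first two, see \cite[Prop.~6.16]{Wa}. For the third, when $\ell \ge 5$, use Herbrand's theorem \cite[Theorem 6.17]{Wa} and $B_2 = \frac16$.
\end{proof}

\begin{lem} \label{atq}
If $N = pq$, the inertia group at $q$ can be chosen so that $\sigma_q$ acts trivially on both $V^0$ and $V/V^0$.
\end{lem}

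\begin{proof}
Choose $\delta$ of order $\ell-1$ in $I$, generating $G/P$. By \eqref{ordinary}, $V = V^0 \oplus V^1$, where $\delta$ acts trivially on $V^1$ and by the Teichm\"uller lift of $\omega(\delta)$ on $V^0$. Let $\varphi$ be a Frobenius at $q$ normalizing $\langle \sigma_q \rangle$ and let $\delta_q$ be its prime-to-$\ell$ part in $G$. By the Schur--Zassenhaus theorem, we may conjugate the decomposition group so that $\delta_q$ lies in $\langle \delta \rangle$. Then $\delta_q$ is trivial on $V^1$ and acts on $V^0$ by the Teichm\"uller lift $\dot{q}$ of $q \bmod \ell$.

Put $\nu_q = \sigma_q - 1$. The relation $\varphi \sigma_q \varphi^{-1} = \sigma_q^q$ gives $\varphi \nu_q \varphi^{-1} = q \nu_q$, and so $\delta_q \nu_q \delta_q^{-1} = \dot{q} \nu_q$. Conjugation by $\delta_q$ acts by $\dot{q}$ on $\Hom(V^1,V^0)$, by $\dot{q}^{-1}$ on $\Hom(V^0,V^1)$ and trivially on the diagonal blocks. Since $q \not\equiv \pm 1 \bmod \ell$, it follows that $\nu_q$ lies in $\Hom(V^1,V^0)$.
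\end{proof}

\section{The ring of matrix coefficients} \label{Ring}

Let $\varepsilon_p$ be the quadratic character of conductor $p$, when $p$ is odd.

\begin{theo} \label{Two}
Let $V$ be as in {\rm Notation \ref{setup}}. Then $E = \End_{G}(V)$ is a field and $\dim_E V = 2$. The determinant of $V$ over $E$ is $\chi$ in case {\rm (A)} and $\chi \varepsilon_p$ in case {\rm (B)}.
\end{theo}

Set $\sigma = \sigma_p$ and $\nu = \sigma - 1$. Then $\nu^2 = c\nu$, with $c = 0$ in case (A) and $c = -2$ in case (B). Let $\Sigma = I$ if $N = p$. If $N = pq$, let $\Sigma = I \cup \{\sigma_q\}$, with $\sigma_q$ as in Lemma \ref{atq}. Then $\sigma$ and $\Sigma$ generate $G$. Each $g$ in $\Sigma$ acts by a scalar $a_g$ on $V^0$ and satisfies
\begin{equation} \label{intoM}
(g-1)T \subseteq M, \quad \text{where } M = T \cap V^0.
\end{equation}
We shall write the elements of $G$ as $2 \times 2$ matrices over a subring $R$ of $\End(M)$. The Theorem will follow once $R$ is known to be commutative, which is the content of Proposition \ref{mono}.

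\subsection{A change of lattice}

\begin{lem} \label{split}
The map $\nu$ is injective on $V^0$ and $V = V^0 \oplus \nu V^0$.
\end{lem}

\begin{proof}
Any subspace containing $V^0$, or contained in it, is stable under $\Sigma$. Since $\nu^2 = c\nu$, the subspaces
$$
V^0 + \nu V^0 \quad \text{and} \quad \{ v \in V^0 \, \vert \, \nu v \in V^0 \}
$$
are also stable under $\sigma$, hence under $G$. The first is non-zero and the second is proper. By irreducibility, they are $V$ and $0$, respectively.
\end{proof}

Identify $M^2$ with the sublattice $T' = M \oplus \nu M$ of $T$ by $(m_1,m_2) \mapsto m_1 + \nu m_2$. For $g$ in $\Sigma$, let $y_g$ be the restriction of $(g-1)\nu$ to $M$. By \eqref{intoM}, $y_g$ lies in $\End(M)$. The lattice $T'$ is stable, and the generators of $G$ act on column vectors by
\begin{equation} \label{mats}
\sigma = \begin{bmatrix} 1 & 0 \\ 1 & 1+c \end{bmatrix} \quad \text{and} \quad g = \begin{bmatrix} a_g & y_g \\ 0 & 1 \end{bmatrix} \ \text{ for } g \in \Sigma.
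\end{equation}
Let $R$ be the $\Z_\ell$-subalgebra of $\End(M)$ generated by the $y_g$. It is a finite $\Z_\ell$-module and $G$ is contained in $\GL_2(R)$. Let $\gm$ be the two-sided ideal of $R$ generated by $\ell$ and the $y_g$.

\begin{lem} \label{local}
We have $R/\gm = \F_\ell$, and some power of $\gm$ is contained in $\ell R$.
\end{lem}

\begin{proof}
Since $\sigma$ lies in $P$, each operator $(g-1)\nu$ sends $T_j$ into $T_{j+1}$. A product of $n$ of the $y_g$ therefore sends $M$ into $M \cap \ell T = \ell M$. Hence $\gm^n M \subseteq \ell M$. In particular, $\gm \ne R$ and so $R/\gm = \F_\ell$. Also, $\gm^{nk}$ lies in $R \cap \ell^k \End(M)$, which is contained in $\ell R$ for large $k$.
\end{proof}

\subsection{Counting generators}

\begin{prop} \label{mono}
The space $\gt = \gm/(\gm^2 + \ell R)$ has dimension at most $1$ over $\F_\ell$. Consequently, $R = \Z_\ell[y]$ for some $y$, and $R$ is commutative.
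\end{prop}

\begin{proof}
Write the matrix of $g \in G_\Q$ as $\left[\begin{smallmatrix} a(g) & b(g) \\ * & d(g) \end{smallmatrix}\right]$. Modulo $\gm$, the matrices \eqref{mats} are lower triangular. Checking on these generators, we find that
$$
b(g) \equiv 0, \quad a(g) \equiv \omega(g) \quad \text{and} \quad d(g) \equiv 1 \pmod{\gm}
$$
for all $g$. Given a linear form $\theta$ on $\gt$, put $\beta_\theta(g) = \theta(b(g))$. Since $b(gh) = a(g)b(h) + b(g)d(h)$, we have
$$
\beta_\theta(gh) = \omega(g)\beta_\theta(h) + \beta_\theta(g).
$$
Thus $\beta_\theta$ is a cocycle with values in $\Mu_\ell$. The elements $y_g = b(g)$ for $g$ in $\Sigma$ span $\gt$, so the linear map $\theta \mapsto \beta_\theta$ is injective.

We claim that the extension $W_\theta$ of $\Z/\ell\Z$ by $\Mu_\ell$ defined by $\beta_\theta$ is flat. We may assume that $\theta \ne 0$. Let $G_\Q$ act on the column vectors $R^2$ by left multiplication. If $m_1, \dots, m_h$ is a basis for $M$, then
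$$
(r_1,r_2) \mapsto (r_1 m_i + \nu \, r_2 m_i)_{1 \le i \le h}
$$
is an equivariant injection of $R^2$ into $T^h$. Hence every finite subquotient of $R^2$ is flat. Since $R/(\gm^2 + \ell R) = \F_\ell \oplus \gt$, the form $\theta$ defines a ring homomorphism from $R$ onto the dual numbers $\F_\ell[\epsilon]$. In the resulting quotient $\F_\ell[\epsilon]^2$ of $R^2$, the subspaces
$$
\epsilon\F_\ell \oplus \F_\ell[\epsilon] \quad \text{and} \quad 0 \oplus \epsilon\F_\ell
$$
are stable. On their quotient, $g$ acts by $\left[\begin{smallmatrix} \omega(g) & \beta_\theta(g) \\ 0 & 1 \end{smallmatrix}\right]$. This proves the claim.

Let $x$ in $\Q^\times/\Q^{\times \ell}$ be the Kummer class of $\beta_\theta$, so that $\Q(W_\theta) = \Q(\Mu_\ell, x^{1/\ell})$. By F1, $\ord_\ell(x)$ is divisible by $\ell$. So is $\ord_r(x)$ for each prime $r \nmid N\ell$. The same holds for $r = p$, because $b(\sigma) = 0$. There are now three cases.
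\begin{enumerate}[i)]
\item Let $N = p$ and $\ell = 2$. Then $x = \pm 1$ and there are no non-zero coboundaries. The $\beta_\theta$ lie on one line. \vspace{2 pt}
\item Let $N = p$ and $\ell > 2$. Then $x$ is trivial and $\beta_\theta$ is a multiple of the coboundary $\omega - 1$. \vspace{2 pt}
\item Let $N = pq$. Then $\beta_\theta$ lies in the plane spanned by $\omega-1$ and a Kummer cocycle $\kappa$ of $q$. A Frobenius $\varphi$ at $p$ normalizing $\langle\sigma\rangle$ preserves $\ker \nu = \nu V^0$. Hence $b(\varphi) = 0$ and $\beta_\theta(\varphi) = 0$. If $p \not\equiv 1 \bmod \ell$, then $\omega(\varphi) - 1 \ne 0$. Otherwise $q$ is not an $\ell$-th power modulo $p$, and so $\kappa(\varphi) \ne 0$. Again the $\beta_\theta$ lie on one line.
\end{enumerate}
Thus $\dim \gt \le 1$. Choose $y$ in $\gm$ spanning $\gt$. Then $y^k$ spans $(\gm^k + \ell R)/(\gm^{k+1} + \ell R)$ for all $k \ge 1$. By Lemma \ref{local}, $R = \Z_\ell[y] + \ell R$. Nakayama's lemma over $\Z_\ell$ gives $R = \Z_\ell[y]$.
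\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{Two}}]
Let $E_0 = R \otimes \Q$ act diagonally on $V = V^0 \oplus \nu V^0$. It commutes with $G$ because $R$ is commutative. Thus it lies in the division algebra $E$ and is a field. If $L$ is an $E_0$-line in $V^0$, then $L \oplus \nu L$ is stable under the matrices \eqref{mats}. Hence $L = V^0$ and $\dim_{E_0} V = 2$.

An element of $E$ preserves $V^0$, which is the $\chi$-eigenspace of $I$, and commutes with $\nu$. It therefore acts diagonally, by an endomorphism of $V^0$ commuting with all the $y_g$. Hence $E = E_0$.

Finally, \eqref{mats} shows that $\chi^{-1} \det_E V$ is unramified outside $p$ and has the value $1+c$ on $\sigma$. This determines it, since $\Q$ has no unramified extension.
\end{proof}

\begin{Rem}
When $\ell$ is odd, $V$ now satisfies the hypotheses of the main theorem of Skinner and Wiles \cite{SW}. Hence $V$ is attached to a newform of weight $2$, even if it is not assumed to come from an abelian variety.
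\end{Rem}

\section{Global applications} \label{Global}

For a newform $f$ of weight $2$, let $A_f$ be the associated abelian variety over $\Q$. Simplicity, isogenies and endomorphisms are understood to be over the base field.

\begin{theo} \label{Main}
Let $(N,\ell)$ be admissible and let $A_{/\Q}$ be a simple semistable abelian variety with good reduction outside $N$. The following are equivalent.
\begin{enumerate}[{\rm i)}]
\item $V_\ell(A)$ has a non-zero Eisenstein subrepresentation. \vspace{2 pt}
\item $A$ is isogenous to $A_f$, where $f$ is a newform of weight $2$, trivial character and level dividing $N$, and there is a prime $\lambda$ over $\ell$ in its coefficient field such that $a_r(f) \equiv 1 + r \bmod \lambda$ for all primes $r \nmid N\ell$.
\end{enumerate}
If $\ell \ge 5$, they are also equivalent to:
\begin{enumerate}[{\rm i)}] \setcounter{enumi}{2}
\item $V_\ell(A)$ has a non-zero $\ell$-solvable subrepresentation.
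\end{enumerate}
\end{theo}

\begin{proof}
By Grothendieck \cite{Gr}, $(\sigma-1)^2 = 0$ on $V_\ell(A)$ for all $\sigma$ in the inertia groups at bad primes. Also, $V_\ell(A)$ is flat. Hence (iii) implies (i) for $\ell \ge 5$, by Theorem \ref{SolvThm} applied to each composition factor. Clearly (i) implies (iii). If (ii) holds, the $\lambda$-adic representation of $f$ is Eisenstein by the theorems of Chebotarev and Brauer--Nesbitt.

Assume (i) and let $V$ be an irreducible Eisenstein subrepresentation. The character $\chi^{-\dim V^0} \det V$ is unramified at $\ell$, so it has finite order. By the Weil bounds, the determinant of Frobenius at a good prime $r \ne \ell$ has absolute value $r^{\frac12 \dim V}$. Hence $\dim V = 2\dim V^0$ and we are in case (A) of Notation \ref{setup}. By Theorem \ref{Two}, $V$ has dimension $2$ over the field $E = \End_{G_\Q}(V)$.

Let $D = \End A \otimes \Q$ have center $Z$ and dimension $m^2$ over $Z$. By Faltings \cite{Fa}, $V_\ell(A)$ is semisimple with commutant $D \otimes \Q_\ell$. Its $V$-isotypic component $V^{m'}$ therefore belongs to a prime $\lambda$ of $Z$ over $\ell$, and $D \otimes_Z Z_\lambda = \Mat_{m'}(E)$. It follows that $E = Z_\lambda$ and $m' = m$. Since $V_\ell(A)$ is free over $Z \otimes \Q_\ell$, we obtain $2\dim A = 2m\,[Z:\Q]$. A maximal subfield of $D$ thus has degree $\dim A$, which means that $A$ is of $\GL_2$-type.

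Every simple abelian variety of $\GL_2$-type over $\Q$ is isogenous to some $A_f$, by \cite[Theorem 4.4]{Ri} and \cite[Cor.~10.2]{KW}. Then $V$ is a $\lambda$-adic representation of $f$. Its determinant is $\chi$, so $f$ has trivial character. By Carayol \cite{Ca}, only bad primes of $A$ divide the level of $f$, and the exponent at such a prime $r$ is the conductor exponent of $V$ over $E$. That exponent is at most $1$, since $V$ is tame at $r$ and $\sigma_r$ fixes a line. Finally, the reduction of $V$ has constituents among $1$ and $\omega$ and has determinant $\omega$. Its semisimplification is therefore $1 \oplus \omega$, which gives the congruence.
\end{proof}

\begin{cor} \label{OnePrime}
Let $A_{/\Q}$ be a non-zero semistable abelian variety with good reduction outside $p$. For a prime $\ell \ne p$, put $H = \Gal(\Q(A[\ell])/\Q(\Mu_\ell))$. Assume that $H$ is nilpotent, or that $\ell \ge 5$ and $H$ is $\ell$-solvable. Then:
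\begin{enumerate}[{\rm i)}]
\item $H$ is an $\ell$-group and $\ell$ divides the numerator of $(p-1)/12$; \vspace{2 pt}
\item $A$ is isogenous to a product of simple factors $A_f$ of $J_0(p)$, each with $V_\ell(A_f)$ Eisenstein; \vspace{2 pt}
\item if $\End A = \Z$, then $A$ is an elliptic curve.
\end{enumerate}
Conversely, $H$ is an $\ell$-group for every product as in {\rm (ii)}.
\end{cor}

\begin{proof}
We first show that $V_\ell(A)$ is Eisenstein. For $\ell \ge 5$, this follows from Theorem \ref{SolvThm}. Let $\ell \le 3$ and let $W$ be a composition factor of $A[\ell]$. The Sylow $\ell$-subgroup of $H$ is normal in $\Gal(\Q(A[\ell])/\Q)$, so it acts trivially on $W$. It contains the inertia groups at $p$. Hence $W$ is unramified outside $\ell$. For $\ell = 3$, apply F3. For $\ell = 2$, the image of $G_\Q$ on $W$ is nilpotent of odd order. It is trivial, because every abelian extension of $\Q$ unramified outside $2$ has $2$-power degree.

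Thus $H$ is an $\ell$-group, and Theorem \ref{Main} applies to each simple factor of $A$. This gives (ii). Mazur \cite[II.9.7, II.14.1]{Ma} showed that an Eisenstein prime over $\ell$ exists at level $p$ only if $\ell$ divides the numerator of $(p-1)/12$. Item (iii) holds because $\End A_f$ has rank $\dim A_f$. The converse is clear.
\end{proof}

\begin{Rem}
Take $\ell = 2$ and let $h_2$ be the 2-part of the class number of $\Q(\sqrt{-p})$. For $p \equiv 1 \bmod 8$, the completion of the Hecke algebra of $J_0(p)$ at the Eisenstein prime over $2$ has rank $\frac12 h_2 - 1$ by \cite{CE}. Hence there are finitely many simple prosaic isogeny classes bad only at $p$, and the {\em sum} of their dimensions is at most $\frac12 h_2 - 1$. If such a variety has $\End A = \Z$, it is an elliptic curve with a point of order $2$. Then $p = 17$ or $p = u^2 + 64$ by \cite{Set}.
\end{Rem}

The next statement is the contrapositive of Theorem \ref{Main}. It holds for every $\ell \ge 5$ of good reduction, whatever the dimension.

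\begin{cor}
Let $A_{/\Q}$ be a simple semistable abelian variety with a single bad prime $p$, not isogenous to a factor of $J_0(p)$. For each prime $\ell \ge 5$ other than $p$, the group $\Gal(\Q(A[\ell])/\Q)$ has a non-abelian composition factor of order divisible by $\ell$.
\end{cor}

We turn to case (B). Prosaic varieties with good reduction everywhere over number fields arise in \cite{BK4}.

\begin{theo} \label{Quad}
Let $K$ be the quadratic field of discriminant $\pm p$, with $p$ an odd prime. Let $A_{/K}$ be a non-zero abelian variety with good reduction everywhere, such that $K(A[2])/K$ is a $2$-extension. Then $K$ is real and $A$ is isogenous to a product of factors of the varieties $A_f \times_\Q K$, where $f$ ranges over the newforms in $S_2(\Gamma_0(p),\varepsilon_p)$.
\end{theo}

\begin{proof}
Let $B$ be the Weil restriction of $A$ to $\Q$. It has good reduction outside $p$ and $V_2(B)$ is induced from $V_2(A)$. Hence inertia at $p$ acts through a group of order $2$. The field $\Q(B[2])$ is the Galois closure of $K(A[2])$ over $\Q$, so it is a 2-extension and $V_2(B)$ is Eisenstein.

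For each simple factor $B'$ of $B$, repeat the proof that (i) implies (ii) in Theorem \ref{Main}, using case (B) of Theorem \ref{Two}. By \eqref{mats}, $\sigma_p$ again fixes a line. We find that $B'$ is isogenous to $A_f$ for a newform $f$ of weight $2$, level $p$ and character $\varepsilon_p$. In weight $2$ the character is even, so $K$ is real. Finally, $A$ is a quotient of $B \times_\Q K$.
\end{proof}

\begin{Ex}
The Jacobian $J_0(41)$ is simple of dimension $3$ and its 2-division field is a 2-extension \cite{BK2}. Here $h_2 = 8$. Hence every prosaic abelian variety bad only at $41$ is isogenous to a power of $J_0(41)$.
\end{Ex}

\begin{Rem}
Nilpotence cannot be weakened to solvability in Corollary \ref{OnePrime} when $\ell \le 3$. The Jacobians of conductors $277$ and $353$ studied in \cite{BP} are surfaces with $\End A = \Z$. The second has $\Gal(\Q(A[2])/\Q) \simeq S_3 \wr S_2$. The first has a rational point of order $15$. Its Galois image modulo $3$ therefore stabilizes a line, and the stabilizer of a line in ${\rm GSp}_4(\F_3)$ is solvable.

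For inadmissible pairs or further bad primes, our bound on $\dim \gt$ exceeds $1$ or the change of lattice is not available. We do not know whether Theorem \ref{Main} remains true for every product $N$ of two primes.
\end{Rem}

\end{document}
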